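\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lb}{\lambda}
\newcommand{\pe}{\pi_k^{\mathrm{ext}}}
\newcommand{\pin}{\pi_k^{\mathrm{int}}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Orthogonal polynomials with discrete rotational symmetries
in the plane: strong asymptotics from a single integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Grava and Merzi found the strong asymptotics and the limiting zero
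distribution of the polynomials orthogonal with respect to
\[
e^{-N(|\lb|^{2s}-t\lb^s-\bar t\bar\lb^s)}dA(\lb)
\]
by a steepest descent analysis of a matrix Riemann--Hilbert problem. We give
a short scalar proof of their results, in the whole plane and in both the
pre-critical and the post-critical regime.

Inverting a Toeplitz operator on Fock space expresses each polynomial exactly
as an integral of Laplace type over a segment. The amplitude of this integral
is unknown, but the Cauchy--Schwarz inequality shows that it is bounded.
Laplace's method therefore applies, and Cauchy's formula on a circle then
identifies the amplitude.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a real potential $W$ on $\C$ and $N>0$, let $p_n$ be the monic
polynomial of degree $n$ determined by
\begin{equation}\label{orth}
\int_\C p_n(\lb)\bar\lb^{j}e^{-NW(\lb)}dA(\lb)=0,\qquad j=0,\dots,n-1,
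\end{equation}
where $dA$ is area measure. It is the average characteristic polynomial of the
normal matrix model with potential $W$. When $n,N\to\infty$ and $n/N\to T$,
the eigenvalues of the model fill a compact set, the droplet.

For a wide class of potentials, Hedenmalm and Wennman \cite{HW} described
$p_n$ outside the droplet and near its boundary; see also \cite{H}. The zeros
of $p_n$ typically lie well inside the droplet, where asymptotics are known
for special potentials. Radial potentials give monomials. The cubic potential
was treated by Bleher and Kuijlaars \cite{BK}. The Gaussian potential with a
point charge of order $N$ was treated by Balogh, Bertola, Lee and McLaughlin
\cite{BBLM}, who converted \eqref{orth} into orthogonality on a contour and
applied the Deift--Zhou method.

This paper concerns the potential
\begin{equation}\label{W}
W(\lb)=|\lb|^{2s}-t(\lb^s+\bar\lb^s),\qquad s\in\mathbb N,\quad t>0,
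\end{equation}
to which the case of complex $t\neq0$ reduces by a rotation. Its droplet is
$\{|\lb^s-t|\le t_c\}$ with $t_c=\sqrt{T/s}$, see \cite{BM}. For $t\ne t_c$,
Balogh, Grava and Merzi \cite{BGM} obtained the asymptotics of $p_n$ in the
whole plane. The problem amounts to a Gaussian weight with a point charge in
$(-1,0)$. Lee and Yang extended the analysis to every fixed charge greater
than $-1$ \cite{LY} and to several charges \cite{LY2}, and the case $t=t_c$ is
studied in \cite{BEG}. The proofs in \cite{BGM,LY,LY2,BEG} all use matrix
Riemann--Hilbert problems, and we know of no earlier proof of the theorems of
\cite{BGM} that avoids them. Our purpose is to give one.

\subsection{Statement of results}

Fix $s,t,T$ with $t\neq t_c$, and fix $l\in\{0,\dots,s-1\}$. Put
\[
n=ks+l,\qquad N=\frac{n-l}{T},\qquad \gamma=\frac{s-l-1}{s},\qquad
z_0=\frac{t_c^2}{t^2},\qquad M=Nt^2=\frac{k}{z_0}.
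\]
There are two regimes as $k\to\infty$:
\begin{itemize}
\item pre-critical: $t<t_c$, that is, $z_0>1$;
\item post-critical: $t>t_c$, that is, $z_0<1$.
\end{itemize}

We first remove the symmetry, as in \cite{BGM}. Monomials whose degrees differ
modulo $s$ are orthogonal, so $p_n(\lb)$ is $\lb^l$ times a polynomial in
$\lb^s$. A change of variable in \eqref{orth} then gives
\begin{equation}\label{reduce}
p_n(\lb)=(-t)^k\lb^l\pi_k(z),\qquad z=1-\lb^s/t,
\end{equation}
where $\pi_k$ is the monic orthogonal polynomial of degree $k$ for the measure
\begin{equation}\label{weight}
|1-z|^{-2\gamma}e^{-M|z|^2}dA(z).
\end{equation}

Define
\[
b=\min(1,z_0),\qquad \phi(z)=\log\frac zb-\frac{z-b}{z_0},\qquad
\cC=\{z:\ \Re\phi(z)=0,\ |z|\le z_0\}.
\]
On each ray from the origin, $\Re\phi$ increases strictly from $-\infty$ as
long as $|z|\le z_0$. It is positive on the circle $|z|=b$, except at $z=b$.
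Hence $\cC$ is a piecewise analytic Jordan curve, starlike about $0$ and
contained in $\{|z|<b\}\cup\{b\}$. Its interior $\Int\cC$ contains $[0,b)$;
its exterior is denoted by $\Ext\cC$. Let $\hat\cC$ be the preimage of $\cC$
in the $\lb$-plane. Orient the curves counter-clockwise and equip them with
the measures
\begin{equation}\label{nu}
d\nu=\frac{d\phi}{2\pi i}
=\frac1{2\pi i}\Big(\frac1z-\frac1{z_0}\Big)dz,\qquad
d\hat\nu=\frac{1}{2\pi i s}\,d\phi\Big(1-\frac{\lb^s}{t}\Big).
\end{equation}

\begin{theorem}\label{zeros}
If $l=s-1$, then $p_n(\lb)=\lb^{s-1}(\lb^s-t)^k$. If $l\le s-2$, then for
large $k$ the polynomial $p_n$ vanishes to order exactly $l$ at $\lb=0$, and
its other zeros accumulate precisely on $\hat\cC$. In this case $\hat\nu$ is a
probability measure, and it is the weak-star limit of the normalized zero
counting measures of $p_n$.
\end{theorem}

\noindent\textbf{Uniform asymptotics.}
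From now on $l\le s-2$, so $0<\gamma<1$. The asymptotics are stated for
$\pi_k$, and \eqref{reduce} turns them into formulas for $p_n$. Powers are
principal. Error terms are uniform on the sets indicated, which do not depend
on $k$. The letters $c,C$ denote positive constants independent of $k$.

Two special functions occur. The first is the entire function
\[
E(\xi)=\sum_{m\ge0}\frac{\xi^m}{\Gamma(m+1-\gamma)}
=\xi^\gamma e^\xi\Big(1-\frac{\Gamma(-\gamma,\xi)}{\Gamma(-\gamma)}\Big),
\]
and the second is the parabolic cylinder function
$D_\alpha(\xi)=U(-\alpha-\frac12,\xi)$. As $\xi\to\infty$ they satisfy
\cite[8.7.1, 8.11.2, 12.9.1]{DLMF}
\begin{align}
E(\xi)&=\xi^\gamma e^\xi+\cO(1/\xi),&&|\arg\xi|\le\pi,\label{Easy}\\
D_\alpha(\xi)&=\xi^\alpha e^{-\xi^2/4}\big(1+\cO(\xi^{-2})\big),
&&|\arg\xi|\le 2\pi/3.\label{Dasy}
\end{align}

\begin{theorem}[Pre-critical case]\label{pre}
Let $z_0>1$ and put
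\[
\pe(z)=z^k\Big(1-\frac1z\Big)^\gamma,\qquad
\pin(z)=\frac{(1-1/z_0)^{-1-\gamma}}{\Gamma(-\gamma)\,k^{1+\gamma}}\,
\frac{e^{k(z-1)/z_0}}{1-z}.
\]
Then, as $k\to\infty$:
\begin{itemize}
\item[(1)] on closed subsets of $\Ext\cC$, $\pi_k=\pe\,(1+\cO(e^{-ck}))$;
\item[(2)] in a neighbourhood of any compact subset of $\cC\setminus\{1\}$,
\[
\pi_k=\pe\,\big(1+\cO(e^{-ck})\big)+\pin\,\big(1+\cO(1/k)\big);
\]
\item[(3)] on compact subsets of $\Int\cC$, $\pi_k=\pin\,(1+\cO(1/k))$;
\item[(4)] in a neighbourhood of $z=1$,
\[
\pi_k(z)=\frac{e^{k(z-1)/z_0}}{k^\gamma}
\Big(\frac{z-1}{z\phi(z)}\Big)^\gamma\big[E(k\phi(z))+\cO(1/k)\big].
\]
\end{itemize}
\end{theorem}

For $z_0<1$, let $w=w(z)$ be the conformal map near $z_0$ with $w^2=-2\phi$
and $w'(z_0)=1/z_0$. The function
\[
B(z)=\frac\gamma w\left[\Big(\frac{z(1-z)}{z_0(1-z_0)}\Big)^\gamma
\Big(\frac{z_0w}{z-z_0}\Big)^{1+2\gamma}-1\right]
\]
is analytic at $z_0$.

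\begin{theorem}[Post-critical case]\label{post}
Let $z_0<1$ and put
\begin{align*}
\pe(z)&=z^k\Big(1-\frac{z_0}z\Big)^\gamma,\\
\pin(z)&=\frac{\sqrt{2\pi}\,z_0^k\,e^{k(z-z_0)/z_0}}
{\Gamma(-\gamma)\,k^{1/2+\gamma}}
\Big(\frac{1-z}{1-z_0}\Big)^\gamma\Big(\frac{z_0}{z_0-z}\Big)^{1+\gamma}.
\end{align*}
Then, as $k\to\infty$:
\begin{itemize}
\item[(1)] on closed subsets of $\Ext\cC$, $\pi_k=\pe\,(1+\cO(1/k))$;
\item[(2)] in a neighbourhood of any compact subset of $\cC\setminus\{z_0\}$,
\[
\pi_k=\pe\,\big(1+\cO(1/k)\big)+\pin\,\big(1+\cO(1/k)\big);
\]
\item[(3)] on compact subsets of $\Int\cC$, $\pi_k=\pin\,(1+\cO(1/k))$;
\item[(4)] in a neighbourhood of $z=z_0$, with $\xi=\sqrt k\,w(z)$,
\begin{multline*}
\pi_k(z)=z^k\Big(\frac{z-z_0}{z\xi}\Big)^\gamma e^{\xi^2/4}
\Big[\big(1+\cO(1/k)\big)D_\gamma(\xi)\\
+\frac{B(z)+\cO(1/k)}{\sqrt k}D_{\gamma-1}(\xi)+\cO(e^{-ck})\Big].
\end{multline*}
\end{itemize}
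\end{theorem}

In both regimes, (2) shows that $|\pe/\pin|=1+\cO(1/k)$ at the zeros that stay
away from $b$. Since $\phi'\ne0$ there, these zeros are within $\cO(k^{-2})$
of the curve $|\pe|=|\pin|$, which runs inside $\cC$ at distance
$\cO(\log k/k)$.

\begin{remark}
These are the three main theorems of \cite{BGM}, item by item, with a sharper
error in Theorem~\ref{pre}(1). The Cauchy integral
$\tilde\Psi_{12}(\xi)\sim 1/(\Gamma(-\gamma)\xi)$ used there equals
$\xi^\gamma e^\xi-E(\xi)$, by \cite[8.6.4]{DLMF}. We have corrected the
following misprints in the arXiv text of \cite{BGM}. The corrected leading
terms agree with those of \cite{LY}.
\begin{itemize}
\item The two regimes are interchanged in the definition of $\hat\phi$, which
is $\phi$ in the variable $\lb$.
\item The term $\pin$ has the opposite sign in pre-critical (3) and in
post-critical (2). A factor $(-1)^k$ is missing in post-critical (3).
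\item In post-critical (4), $e^{-k\hat\phi}$ should read
$2^{-\gamma/2}e^{-k\hat\phi/2}$. That item is stated with error $\cO(1/k)$ and
without $D_{\gamma-1}$, while the proof in \cite{BGM} gives $\cO(k^{-1/2})$.
The second term is needed to reach $\cO(1/k)$, because
$B(z_0)=-\gamma\big(\frac{1-\gamma}3+\frac{\gamma z_0}{1-z_0}\big)\ne0$.
\end{itemize}
\end{remark}

The idea of the proof is as follows. Let $\cT$ be the Toeplitz operator on
Fock space with symbol $|1-z|^{-2\gamma}$. Orthogonality says that
$\cT\pi_k=z^k\Psi$ with $\Psi$ entire, and we take $\Psi$ as the unknown. The
inverse of $\cT$ is an explicit fractional derivative, so $\pi_k$ is a
Laplace integral with amplitude $\Psi$. An $L^2$ estimate bounds $\Psi$ inside
the droplet $|z|<\sqrt{z_0}$. Since $b<\sqrt{z_0}$, this disk contains $\cC$,
and Laplace's method gives $\pi_k$ in terms of $\Psi$. Finally, $\Psi$ is
entire and $z^{-k}\pi_k$ is analytic at infinity, and this determines both.

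No contour orthogonality, lenses, parametrices or small-norm theory are
needed. Neither are the correction of the post-critical parametrix and the
distinction between $\gamma<\frac12$ and $\gamma\ge\frac12$ made in
\cite{BGM}. No result of \cite{BGM} or \cite{LY} is used. We do not treat
$t=t_c$ or the positive charges of \cite{LY}.

The individual tools are classical: radial Toeplitz operators on Fock space
are diagonal (see \cite{Zhu} for background), the inversion is Abel's, and the
integration by parts in Lemma~\ref{bleistein} is Bleistein's \cite{Bl}. The
closest precedent we know for the strategy is the work of Mi\~na-D\'iaz
\cite{MD} on fixed weights in the unit disk. There reproducing kernels lead to
an integral representation containing an inexplicit but controlled analytic
factor. Scalar jump problems like Lemma~\ref{cauchy} are used in \cite{HW,H},
on the boundary of the droplet.

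The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:rep} contains the integral representation and the
estimates common to both regimes.
\item Sections~\ref{sec:pre} and~\ref{sec:post} prove Theorems~\ref{pre}
and~\ref{post}.
\item Section~\ref{sec:zeros} deduces Theorem~\ref{zeros}.
\end{itemize}

\section{The associated integral representation}\label{sec:rep}

If $g$ is analytic at $p$, then $(x-p)^{-1-\gamma}g(x)$ has exactly one
primitive of the form $(x-p)^{-\gamma}\times(\text{analytic})$. Integrals
starting at $p$ are defined by this primitive; this is Hadamard's finite part.
Paths may then be deformed and variables changed conformally as usual, and
integration by parts gives no boundary term at $p$. Explicitly,
\begin{equation}\label{fp}
\int_0^1\tau^{-1-\gamma}g(\tau)\,d\tau
=\int_0^1\tau^{-1-\gamma}\big(g(\tau)-g(0)\big)d\tau-\frac{g(0)}\gamma,
\end{equation}
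which is at most $C\max_{[0,1]}(|g|+|g'|)$ in modulus. The right side is the
analytic continuation from $\gamma<0$ of the ordinary integral, so Euler's
Beta and Gamma integrals keep their usual values.

\subsection{Reduction to an integral over a segment}

Let $d\mu=\frac M\pi e^{-M|z|^2}dA$ and $a_j=\int|z|^{2j}d\mu=j!/M^j$. Write
$\langle f,g\rangle=\int f\bar g\,|1-z|^{-2\gamma}d\mu$, with norm
$\|\cdot\|$. For a polynomial $f$ define the entire function
\begin{equation}\label{T}
\cT f(x)=\int_\C f(z)e^{Mx\bar z}|1-z|^{-2\gamma}d\mu(z)
=\sum_{j\ge0}\frac{\langle f,z^j\rangle}{a_j}\,x^j .
\end{equation}
By orthogonality, $\cT\pi_k(x)=x^k\Psi(x)$ for an entire function
$\Psi=\Psi_k$. We normalize $\pi_k$ and $\cT\pi_k$ by the same factor:
\begin{align*}
P(z)&=b^{-k}e^{-M(z-b)}\pi_k(z)=e^{k\phi(z)}z^{-k}\pi_k(z),\\
F(x)&=b^{-k}e^{-M(x-b)}\cT\pi_k(x)=e^{k\phi(x)}\Psi(x).
\end{align*}
Both $P$ and $F$ are entire.

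\begin{proposition}
For all $z\in\C$,
\begin{equation}\label{rep}
P(z)=\frac1{M^\gamma\Gamma(-\gamma)}
\int_0^1\tau^{-1-\gamma}F\big(z+\tau(1-z)\big)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Expand $P(z)=\sum c_m(1-z)^m$ and substitute $v=1-z$ in \eqref{T}. Since
$z-x+x\bar z-|z|^2=(1-x)\bar v-|v|^2$, we get
\begin{align*}
F(x)&=\int_\C\sum_{m\ge0}c_mv^m\,e^{M(1-x)\bar v}\,|v|^{-2\gamma}d\mu(v)\\
&=M^\gamma\sum_{m\ge0}\frac{\Gamma(m+1-\gamma)}{m!}\,c_m(1-x)^m .
\end{align*}
Termwise integration is allowed because $P$ has exponential type. For
$x=z+\tau(1-z)$ we have $1-x=(1-\tau)(1-z)$. Now \eqref{rep} follows term by
term from
\[
\int_0^1\tau^{-1-\gamma}(1-\tau)^m d\tau
=\frac{\Gamma(-\gamma)\,m!}{\Gamma(m+1-\gamma)}.\qedhere
\]
\end{proof}

\subsection{A bound for the amplitude}

\begin{lemma}\label{bound}
On compact subsets of the disk $|x|<\sqrt{z_0}$ we have $\Psi=\cO(1)$. On
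compact subsets of $[0,1]\setminus\{b\}$ we have $F=\cO(e^{-ck})$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Every probability density $\varrho$ on $\C$ satisfies
\begin{equation}\label{dens}
\int_\C|1-z|^{-2\gamma}\varrho\,dA\le
C\Big(1+\sup_{|z-1|\le\eta}\varrho\Big).
\end{equation}
Apply this to $\varrho\,dA=|z|^{2j}d\mu/a_j$. Since $j!\ge(j/e)^j$,
\[
\varrho\le\frac M\pi(ye^{1-y})^j\le\frac M\pi,\qquad y=M|z|^2/j .
\]
If $k\le j\le(1+\eta)k$ and $|z-1|\le\eta$, then $y$ is close to $1/z_0\ne1$,
so $\varrho$ is exponentially small. If $j>(1+\eta)k$, then $M\le C(j-k)$.
Hence
\[
\|z^{k+m}\|^2\le C(1+m)\,a_{k+m},\qquad m\ge0 .
\]
In particular $\|\pi_k\|^2\le\|z^k\|^2\le Ca_k$. By Cauchy--Schwarz, the
Taylor coefficients $\psi_m=\langle\pi_k,z^{k+m}\rangle/a_{k+m}$ of $\Psi$
satisfy
\[
|\psi_m|^2\le C(1+m)\frac{a_k}{a_{k+m}}
=\frac{C(1+m)M^m}{(k+1)\cdots(k+m)}\le C(1+m)z_0^{-m}.
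\]
This proves the first claim. Since $\phi<0$ on $[0,1]\setminus\{b\}$, it also
proves the second claim on compact sets contained in $[0,\sqrt{z_0})$.

It remains to bound $F$ on a neighbourhood of $[\sqrt{z_0},1]$ in $[0,1]$ when
$z_0<1$. Taking $\varrho=\frac M\pi e^{-M|z-x|^2}$ in \eqref{dens} gives
$\|e^{Mxz}\|^2\le Cke^{Mx^2}$ for real $x$. Also $a_k\le Ck(z_0/e)^k$. So
Cauchy--Schwarz in \eqref{T} yields
\[
|F(x)|\le Ck\,e^{k\chi(x)},\qquad
\chi(x)=\frac{1-\log z_0}2+\frac{x^2-2x}{2z_0}.
\]
This suffices, because $\chi$ decreases on $[0,1]$ and
$\chi(\sqrt{z_0})=\phi(\sqrt{z_0})<0$.
\end{proof}

\subsection{The two contributions to the integral}

Let $0\le q<1$ and $z\notin[q,1]$. Then $(q-z)/(1-z)\notin(-\infty,0]$, so the
path in \eqref{rep} can be replaced by the broken line through this point.
With
\[
K(x,z)=\Big(\frac{1-z}{x-z}\Big)^\gamma\frac1{x-z}
\]
this gives
\begin{multline}\label{split}
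M^\gamma\Gamma(-\gamma)P(z)=\Big(\frac{1-z}{q-z}\Big)^\gamma
\int_0^1\sigma^{-1-\gamma}F\big(z+\sigma(q-z)\big)d\sigma\\
+\int_q^1K(x,z)F(x)\,dx .
\end{multline}

Let $\Omega=\{|z|<\sqrt{z_0},\ \Re z<z_0\}$. This open set contains
$\{|z|\le b\}\setminus\{b\}$. We have $\Re\phi<0$ in $\Int\cC$ and
$\Re\phi>0$ in $\Omega\cap\Ext\cC$. For $|z|\le z_0$ this follows from the
monotonicity on rays, and for $|z|>z_0>\Re z$ from the definition of $\phi$.
Put
\[
h(z)=\Big(1-\frac1z\Big)^\gamma,\qquad
L_k=\begin{cases}k^{-1}(1-1/z_0)^{-1},&z_0>1,\\
z_0\sqrt{2\pi/k},&z_0<1.\end{cases}
\]

\begin{proposition}\label{twoterm}
There are entire functions $G=G_k$ such that
\begin{equation}\label{G}
G(z)=(z_0-z)^\gamma\Psi(z)+\cO(1/k)
\end{equation}
on compact subsets of $\Omega$, and
\begin{equation}\label{two}
P(z)=e^{k\phi(z)}h(z)G(z)
+\frac{L_kK(b,z)}{M^\gamma\Gamma(-\gamma)}\big(\Psi(b)+\cO(1/k)\big)
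\end{equation}
on compact subsets of $\Omega\setminus\{b\}$. On $[0,b)$ either boundary value
of $e^{k\phi}h$ may be used.
\end{proposition}

\begin{proof}
For $q=0$ the first term on the right of \eqref{split} equals
$M^\gamma\Gamma(-\gamma)e^{k\phi}hG$, where
\[
G(z)=\frac1{M^\gamma\Gamma(-\gamma)}\int_0^1\sigma^{-1-\gamma}
(1-\sigma)^ke^{Mz\sigma}\Psi(z-z\sigma)\,d\sigma .
\]
On $[0,1]$ we have
$0\le e^{-k\sigma}-(1-\sigma)^k\le k\sigma^2e^{-k\sigma}$. Together with
Lemma~\ref{bound}, this gives, for $z$ in a compact subset of $\Omega$,
\[
\big|(1-\sigma)^ke^{Mz\sigma}\Psi(z-z\sigma)-e^{-M(z_0-z)\sigma}\Psi(z)\big|
\le C(\sigma+k\sigma^2)e^{-ck\sigma}.
\]
The integral of the right side against $\sigma^{-1-\gamma}$ is
$\cO(k^{\gamma-1})$. Since
\[
\int_0^1\sigma^{-1-\gamma}e^{-M(z_0-z)\sigma}d\sigma
=\Gamma(-\gamma)M^\gamma(z_0-z)^\gamma+\cO(e^{-ck}),
\]
we obtain \eqref{G}.

Next fix $q<b$ and let $z$ range over a compact set disjoint from $[q,1]$. By
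Lemma~\ref{bound}, $F$ is exponentially small on $[q,1]$ away from $b$, and
$K(\cdot,z)\Psi$ is analytic and uniformly bounded near $b$. If $z_0>1$, the
maximum of $\phi$ is at the endpoint $b=1$, with $\phi'(1)=1-1/z_0$. If
$z_0<1$, it is at the interior point $b=z_0$, with $\phi''(z_0)=-z_0^{-2}$. In
both cases Laplace's method gives
\begin{equation}\label{lap}
\int_q^1K(x,z)F(x)\,dx=L_k\big(K(b,z)\Psi(b)+\cO(1/k)\big).
\end{equation}
Taking $q=0$ proves \eqref{two} near each point of $\Omega\setminus[0,1]$.

Near a point $z_1\in[0,b)$ take $q\in(z_1,b)$ instead. The segments $[z,q]$
then lie in a fixed compact subset of $\Int\cC$, where $F$ and $F'$ are
exponentially small. By \eqref{fp}, so is the first term on the right of
\eqref{split}. The term $e^{k\phi}hG$ is exponentially small too, so
\eqref{two} again follows from \eqref{lap}.
\end{proof}

The amplitude will be identified by the following observation.

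\begin{lemma}\label{cauchy}
Let $u$ be analytic for $|z|\le r$, and let $v$ be analytic for
$r\le|z|\le\infty$ with $v(\infty)=1$. Suppose that $|u-v|\le\varepsilon$ on
$|z|=r$. Then $|u(z)-1|$ for $|z|<r$, and $|v(z)-1|$ for $|z|>r$, are at most
$\varepsilon r/\big||z|-r\big|$.
\end{lemma}

\begin{proof}
The integral
$\frac1{2\pi i}\oint_{|\zeta|=r}\frac{u(\zeta)-v(\zeta)}{\zeta-z}d\zeta$
equals $u(z)-1$ inside the circle and $v(z)-1$ outside.
\end{proof}

\section{Asymptotic analysis in the pre-critical case}\label{sec:pre}

Here $b=1$ and $\Omega$ is the whole disk $|z|<\sqrt{z_0}$.

\subsection{Proof of Theorem~\ref{pre}: away from $z=1$}

Let $1<r<\sqrt{z_0}$. On $|z|=r$ we have $\Re\phi>0$, so dividing \eqref{two}
by $e^{k\phi}h$ gives
\[
\frac{\pi_k(z)}{z^kh(z)}=G(z)+\cO(e^{-ck}).
\]
Apply Lemma~\ref{cauchy} with $u=G$ and $v=\pi_k/(z^kh)$. As $r$ is arbitrary,
this proves (1) on every set $|z|\ge r'$ with $r'>1$, and it shows that
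\begin{equation}\label{G1}
G=1+\cO(e^{-ck})\quad\text{on compact subsets of }\Omega .
\end{equation}
By \eqref{G}, $\Psi(1)=(z_0-1)^{-\gamma}+\cO(1/k)$. With these values of $G$
and $\Psi(1)$, \eqref{two} becomes the formula in (2), valid on compact
subsets of $\Omega\setminus\{1\}$. The sign of $\Re\phi$ decides which of its
terms dominates. This gives (3) and the rest of (1).

\subsection{Proof of Theorem~\ref{pre}: near $z=1$}

Take a disk $\cU$ centred at $1$, so small that $\phi$ is conformal on
$\overline\cU$ and $e^{k\phi}(G-1)$ is still exponentially small there. This
is possible by \eqref{G1}, since $\phi(1)=0$. Consider the two functions
\[
P(z)\qquad\text{and}\qquad
k^{-\gamma}\Big(\frac{z-1}{z\phi(z)}\Big)^\gamma E(k\phi(z)),
\]
which are analytic on $\overline\cU$. On $\partial\cU$ both equal
$e^{k\phi}h+\cO(k^{-1-\gamma})$, the first by \eqref{two} and the second by
\eqref{Easy}. By the maximum principle their difference is
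$\cO(k^{-1-\gamma})$ in $\cU$. This is (4).\qed

\section{Post-critical case}\label{sec:post}

Here $b=z_0<1$ is a saddle point of $\phi$. When $z$ is near $z_0$, it is
close to the singular endpoint of the integral \eqref{rep}. We treat this
situation first.

\subsection{A model integral}

For fixed $\delta>0$ and $|w|\le\delta/2$, put $\xi=\sqrt k\,w$ and
\[
I[g]=\frac{k^{-\gamma/2}}{\Gamma(-\gamma)}
\int_w^\delta(\omega-w)^{-1-\gamma}e^{-k\omega^2/2}g(\omega)\,d\omega .
\]

\begin{lemma}\label{bleistein}
There are $\epsilon,c>0$ such that, uniformly for $|w|\le\epsilon$ and for $g$
analytic and bounded by $1$ in $|\omega|\le3\delta$,
\begin{multline*}
I[g]=e^{-\xi^2/4}\Big[\big(g(w)+\cO(1/k)\big)D_\gamma(\xi)\\
+\frac\gamma{\sqrt k}\Big(\frac{g(0)-g(w)}w+\cO(1/k)\Big)D_{\gamma-1}(\xi)\Big]
+\cO(e^{-ck}).
\end{multline*}
\end{lemma}

\begin{proof}
By \cite[12.5.1]{DLMF} and analytic continuation in $\alpha$,
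\[
e^{-\xi^2/4}D_\alpha(\xi)=\frac1{\Gamma(-\alpha)}
\int_0^\infty y^{-1-\alpha}e^{-(\xi+y)^2/2}dy,\qquad
\alpha=\gamma,\ \gamma-1 .
\]
Extending the path from $\delta$ to $+\infty$, we get, up to errors
$\cO(e^{-k\delta^2/2})$,
\begin{equation}\label{lin}
I[1]=e^{-\xi^2/4}D_\gamma(\xi),\qquad
I[\omega-w]=-\frac\gamma{\sqrt k}\,e^{-\xi^2/4}D_{\gamma-1}(\xi).
\end{equation}
This settles the case of linear $g$. In general write
\[
g=\Lambda g+\omega(\omega-w)\tilde g,\qquad
\Lambda g=g(w)+\frac{g(w)-g(0)}w\,(\omega-w),
\]
and put $Rg=(\omega-w)\tilde g'-\gamma\tilde g$. Let $|g|_\rho$ be the maximum
of $|g|$ on $|\omega|\le\rho$. The coefficients of $\Lambda g$ are
$\cO(|g|_{2\delta})$. For $2\delta\le\rho'<\rho\le3\delta$, the maximum
principle gives $|\tilde g|_\rho\le C|g|_\rho$, and Cauchy's estimate then
gives $|Rg|_{\rho'}\le C|g|_\rho/(\rho-\rho')$. Using this $j$ times with
steps $\delta/j$, we find
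\[
|g_j|_{2\delta}\le(C_0j/k)^j,\qquad g_j:=k^{-j}R^jg,
\]
where $C_0$ depends only on $\delta$. For $J=\lfloor k/(eC_0)\rfloor$ it
follows that
\[
\sum_{j=1}^{J}|g_j|_{2\delta}\le\frac{C_0}k\sum_{j\ge1}je^{1-j}=\cO(1/k),
\qquad |g_J|_{2\delta}\le e^{-J}.
\]

Since $\omega e^{-k\omega^2/2}=-k^{-1}(e^{-k\omega^2/2})'$, integration by
parts gives
\[
I[g_j]=I[\Lambda g_j]+I[g_{j+1}]
+\cO\big(e^{-k\delta^2/2}|g_j|_{2\delta}\big).
\]
Sum over $0\le j<J$ and use \eqref{lin}. The result is the asserted formula
with the extra term $I[g_J]$. On the segment $[w,\delta]$ we have
$|e^{-k\omega^2/2}|\le e^{k\epsilon^2/2}$, so \eqref{fp} gives
$|I[g_J]|\le Ck\,e^{k\epsilon^2/2-J}$. This is exponentially small if
$\epsilon$ is small.
\end{proof}

\subsection{The integral near $z=z_0$}

Let $X$ be the inverse of the map $w(z)$. Fix $\delta$ so small that, on
$|\omega|\le3\delta$, the map $X$ is analytic, $X'$ is close to $z_0$, and
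$|X|<\sqrt{z_0}$. Let $z=X(w)$ with $|w|\le\delta/2$, and use \eqref{split}
with $q=X(\delta)>z_0$. The second term is $\cO(e^{-ck})$ by
Lemma~\ref{bound}. The first equals
$(1-z)^\gamma\int_z^q(x-z)^{-1-\gamma}F(x)\,dx$. Substituting $x=X(\omega)$,
we get
\begin{equation}\label{local}
z^{-k}\pi_k(z)=e^{\xi^2/2}P(z)
=k^{-\gamma/2}e^{\xi^2/2}\big(I[g]+\cO(e^{-ck})\big),
\end{equation}
where
\[
g(\omega)=z_0^\gamma(1-z)^\gamma
\Big(\frac{\omega-w}{X(\omega)-z}\Big)^{1+\gamma}X'(\omega)\,\Psi(X(\omega)).
\]
By Lemma~\ref{bound}, $g$ is uniformly bounded in $|\omega|\le3\delta$, so
Lemma~\ref{bleistein} applies. Differentiating $w^2=-2\phi$ gives
$X'(w)=z_0zw/(z-z_0)$, and therefore
\begin{equation}\label{gvalues}
\begin{split}
g(w)&=\Big(\frac{z-z_0}{zw}\Big)^\gamma(1-z)^\gamma\,\Psi(z),\\
g(0)&=\Big(\frac{z_0w}{z-z_0}\Big)^{1+\gamma}(1-z)^\gamma\,\Psi(z_0).
\end{split}
\end{equation}

Choose an open disk $\cU$ centred at $z_0$ in which $|w|\le\epsilon$. Take it
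so small that the errors $\cO(e^{-ck})$ above stay exponentially small after
multiplication by $e^{|\xi|^2/2}$, and that $|\arg w|\le2\pi/3$ on
$\cU\cap\{|z|>z_0\}$. The last condition can be met because the circle
$|z|=z_0$ has a vertical tangent at $z_0$.

\subsection{Proof of Theorem~\ref{post}}

Fix $r_1\in(z_0,\sqrt{z_0})$ such that $\{|z|\le r_1\}\subset\Omega\cup\cU$,
and let $z_0<r\le r_1$. We claim that
\begin{equation}\label{circle}
z^{-k}\pi_k(z)=\Big(1-\frac{z_0}z\Big)^\gamma(1-z)^\gamma\,\Psi(z)+\cO(1/k),
\qquad |z|=r .
\end{equation}
Outside $\cU$ this follows from Proposition~\ref{twoterm}, because
$\Re\phi>0$ there and
\begin{equation}\label{branch}
h(z)(z_0-z)^\gamma=(1-z_0/z)^\gamma(1-z)^\gamma,\qquad
z\in\Omega\setminus[0,z_0).
\end{equation}
(The two sides of \eqref{branch} agree for $z<0$.) On the part of the circle
inside $\cU$, $|w|$ is bounded below. There \eqref{local},
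Lemma~\ref{bleistein} and \eqref{Dasy} give
$z^{-k}\pi_k=w^\gamma g(w)+\cO(1/k)$, which is \eqref{circle} by
\eqref{gvalues}.

Apply Lemma~\ref{cauchy} with $u=(1-z)^\gamma\Psi$ and $v=\pi_k/\pe$. As $r$
is arbitrary, this proves (1) on every set $|z|\ge r'$ with $r'>z_0$, and it
shows that
\begin{equation}\label{Psi}
\Psi(z)=(1-z)^{-\gamma}+\cO(1/k)\quad\text{on compact subsets of }|z|<r_1 .
\end{equation}
By \eqref{Psi}, \eqref{G} and \eqref{branch}, formula \eqref{two} becomes the
formula in (2), valid on compact subsets of $\Omega\cap\{|z|<r_1\}$. The sign
of $\Re\phi$ then gives (3). It also gives the rest of (1): if $r'$ is close
enough to $z_0$, a given closed subset of $\Ext\cC$ meets $\{|z|\le r'\}$ in a
compact subset of $\Omega$.

Finally, insert \eqref{Psi} in \eqref{gvalues}. Near $z_0$ the error in
\eqref{Psi} has derivative $\cO(1/k)$, so it changes both $g(w)$ and
$(g(0)-g(w))/w$ by $\cO(1/k)$. Hence, with
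$A=\big(\frac{z-z_0}{zw}\big)^\gamma$,
\[
g(w)=A+\cO(1/k),\qquad \gamma\,\frac{g(0)-g(w)}w=A\,B(z)+\cO(1/k).
\]
Now \eqref{local} and Lemma~\ref{bleistein} give (4).\qed

\section{Proof of Theorem~\ref{zeros}}\label{sec:zeros}

If $l=s-1$, then $\gamma=0$, the measure \eqref{weight} is radial, and
$\pi_k=z^k$. By \eqref{reduce} this is the first assertion.

Let $l\le s-2$. For large $k$ we have $\pi_k(1)\neq0$, by
Theorem~\ref{pre}(4) or Theorem~\ref{post}(1). So $p_n$ vanishes to order
exactly $l$ at $0$. By items (1) and (3) of these theorems, any neighbourhood
of $\cC$ contains all zeros of $\pi_k$ for large $k$.

Let $\nu_k$ be the normalized zero counting measure of $\pi_k$, and let
$\nu_*$ be a weak-star limit point of this sequence. It is a probability
measure on $\cC$. By item (1), for large $|z|$,
\[
\int\frac{d\nu_k(\zeta)}{z-\zeta}=\frac{\pi_k'(z)}{k\pi_k(z)}
\longrightarrow\frac1z .
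\]
Thus $\int f\,d\nu_*=f(0)$ for every polynomial $f$. The measure $\nu$ in
\eqref{nu} has the same property, by the residue theorem, and it is real
because $\Re\phi=0$ on $\cC$. By Walsh's theorem \cite{Walsh}, every real
continuous function on a Jordan curve is a uniform limit of real parts of
polynomials. Hence $\nu_*=\nu$. So $\nu$ is a probability measure and
$\nu_k\to\nu$. Its support is all of $\cC$, since $\phi'$ vanishes only at
$z_0$. Therefore every point of $\cC$ is a limit of zeros of $\pi_k$, and
every point of $\hat\cC$ is a limit of zeros of $p_n$.

The set $\hat\cC$ consists of $s$ lifts of $\cC$, on each of which $\hat\nu$
is the lift of $\nu/s$. For a continuous function $f$, the average
$f^*(z)=\frac1s\sum_{\lb^s=t(1-z)}f(\lb)$ is continuous, roots being counted
with multiplicity. By \eqref{reduce},
\[
\frac1n\sum_{p_n(\lb)=0}f(\lb)=\frac ln f(0)+\frac{ks}n\int f^*d\nu_k
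\longrightarrow\int f^*d\nu=\int f\,d\hat\nu .
\]
This is the asserted weak-star convergence.\qed

\end{document}
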